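\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\LV}{\mathrm{LV}}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\tr}{tr}

\title{Las Vergnas' Conjecture on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas conjectured that $2^{d-k}$ divides the $k$th derivative of the diagonal Tutte polynomial $T(x,x)$ at $x=-1$, where $d$ is the bicycle dimension. This is false in general, but Noble and Royle recently proved it for $\Delta Y$-reducible graphs, and hence for planar graphs. We extend their theorem to all graphs that are $\Delta Y$ equivalent to a projective-planar graph, and show that the sphere and the projective plane are the only closed surfaces on which the conjecture holds. We also find, for every closed surface, the least $\alpha$ such that the $k$th Taylor coefficient at $-1$ always has $2$-adic valuation at least $d-\alpha k$. It is $1$ for the sphere, $3/2$ for the projective plane and $2$ for the Klein bottle. No such $\alpha$ exists for any other surface, for apex graphs, or for knot graphs.
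\end{abstract}

\section{Introduction}

Our subject is the following conjecture, the strongest of three that Las Vergnas~\cite{LV} made in 1988 about the Tutte polynomial of a binary matroid. We state it for graphs, and postpone the definitions to the next section.

\begin{conjecture}\label{conj}
Let $G$ have bicycle dimension $d$, and write
\[T(G;x,x)=b_0+b_1(x+1)+b_2(x+1)^2+\cdots.\]
Then $2^{d-k}$ divides $k!\,b_k$ whenever $0\leq k\leq d$.
\end{conjecture}

Royle found that $K_8$ is a counterexample (see~\cite{BH}), so the problem is to decide where the conjecture holds. Noble and Royle~\cite{NR} say that $G$ has the \emph{LV property} if $2^{d-k}$ divides $b_k$ itself for $k\leq d$, and they prove that every $\Delta Y$-reducible graph has this property. This settles Conjecture~\ref{conj} for planar graphs.

The LV property fails on every other surface, because it fails for $K_6$~\cite{NR}. Indeed
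\begin{equation}\label{eq:K6}
\begin{split}
T(K_6;x,x)={}&48x+236x^2+390x^3+300x^4+172x^5\\
&\qquad+88x^6+41x^7+15x^8+5x^9+x^{10}\\
={}&-16+80(x+1)-110(x+1)^2+45(x+1)^3+\cdots,
\end{split}
\end{equation}
and $d=4$. However, $K_6$ does satisfy Conjecture~\ref{conj}. This suggests measuring how quickly the powers of $2$ are lost as $k$ grows. Let $v$ denote the $2$-adic valuation.

\begin{definition}
For real $\alpha\geq0$, a graph has property $\LV(\alpha)$ if $v(b_k)\geq d-\alpha k$ for all $k\geq0$. The \emph{LV exponent} of a class of graphs is the least $\alpha$ for which all its members have $\LV(\alpha)$, or $\infty$ if there is no such $\alpha$.
\end{definition}

Thus $\LV(1)$ is the LV property. As $\lfloor k/2\rfloor\leq v(k!)\leq k$, a graph with $\LV(3/2)$ satisfies Conjecture~\ref{conj}, and a graph satisfying Conjecture~\ref{conj} has $\LV(2)$. Our main result is the following.

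\begin{theorem}\label{thm:main}
Let $G$ be $\Delta Y$ equivalent to a projective-planar graph with $s$ edges. Then
\[v(b_k)\geq d-k-\min\{k/2,\ s/6\}\qquad\text{for all }k\geq0.\]
In particular, $G$ has $\LV(3/2)$ and satisfies Conjecture~\ref{conj}.
\end{theorem}

The case $s=0$ is the theorem of Noble and Royle. Our second result shows that the projective plane cannot be replaced by any surface of larger Euler genus, and gives the exact exponent of each surface.

\begin{theorem}\label{thm:surfaces}
Let $\Sigma$ be a closed connected surface. Conjecture~\ref{conj} holds for all graphs embeddable in $\Sigma$ if and only if $\Sigma$ is the sphere or the projective plane. The LV exponent of the graphs embeddable in $\Sigma$ is as follows.
\begin{center}
\begin{tabular}{cccc}
sphere & projective plane & Klein bottle & any other surface\\ \hline
$1$ & $3/2$ & $2$ & $\infty$
\end{tabular}
\end{center}
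\end{theorem}

Noble and Royle consider two other possible extensions of their theorem. They show that an apex graph, and hence a linklessly embeddable graph, need not have the LV property, and they leave the case of knot graphs undecided. We show that even Conjecture~\ref{conj} fails for both classes.

\begin{theorem}\label{thm:infinite}
The classes of toroidal graphs, apex graphs and knot graphs all have infinite LV exponent.
\end{theorem}

We follow~\cite{NR} in studying the effect of the unsigned Reidemeister moves of Noble and Welsh~\cite{NW}, and our identity~\eqref{eq:R3} is a form of the comparison in~\cite{NR} between the two sides of a $\Delta Y$ exchange and their five common minors. The new difficulty is that on other surfaces infinitely many graphs cannot be reduced. For these we show that deleting and contracting a suitable edge give homotopic medial curves. Following the polynomial along the homotopy shows that the two terms of the deletion--contraction formula are congruent, which supplies the missing factor of $2$.

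\section{Background}

Graphs may have loops and parallel edges. For $G=(V,E)$ and $A\subseteq E$, let $\kappa(A)$ be the number of components of $(V,A)$, and let $\kappa(G)=\kappa(E)$. The \emph{Tutte polynomial} is
\[T(G;x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(G)}(y-1)^{\kappa(A)+|A|-|V|}.\]
A \emph{bicycle} is an edge cut that meets every vertex an even number of times. The bicycles form a binary vector space, whose dimension $b(G)$ is the \emph{bicycle dimension}. This space is self-orthogonal, so $b(G)\leq|E|/2$. We need two facts due to Rosenstiehl and Read~\cite{RR}.

\begin{theorem}\label{thm:RR}
For every graph $G$, we have $T(G;-1,-1)=\pm2^{b(G)}$. If the edge $e$ lies in a bicycle, then $b(G\setminus e)=b(G)-1$.
\end{theorem}

Two graphs are \emph{$\Delta Y$ equivalent} if they are related by a sequence of the following moves and their inverses: deleting a loop; contracting a bridge; deleting one of two parallel edges; contracting one of the edges at a vertex of degree two with distinct neighbours; and replacing a triangle by a new vertex joined to its three vertices (a \emph{$\Delta Y$ exchange}). The graphs equivalent to an edgeless graph are \emph{$\Delta Y$ reducible}. \emph{Knot graphs} are defined in the same way, except that the third and fourth moves delete or contract both edges. Planar graphs are $\Delta Y$ reducible~\cite{Epifanov,Truemper} and are knot graphs~\cite{NW}. An \emph{apex graph} is one that can be made planar by deleting a vertex.

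Throughout the paper $z=x-1$ and $t=x+1=z+2$. We put
\[Z(G)=z^{\kappa(G)}T(G;x,x)=\sum_{A\subseteq E}z^{2\kappa(A)+|A|-|V|},\qquad \nu(G)=b(G)+\kappa(G),\]
so that $Z(G)=\pm2^{\nu(G)}$ at $t=0$. Given $\alpha$ with $1\leq\alpha\leq2$, define
\[w\Bigl(\sum_k c_kt^k\Bigr)=\min_k\bigl(v(c_k)+\alpha k\bigr),\qquad J_r=\{f\in\mathbb Q[t]:w(f)\geq r\}.\]
By Gauss's lemma $w(fg)=w(f)+w(g)$. We have $w(t)=\alpha$, $w(z)=w(t+2)=1$ and $z\equiv2\pmod{J_\alpha}$. Hence $G$ has $\LV(\alpha)$ if and only if $Z(G)\in J_{\nu(G)}$.

\section{Diagrams and state sums}

We work with medial curves rather than graphs; see~\cite{CCE} for this point of view on $\Delta Y$ reductions in surfaces.

A \emph{diagram} in a compact surface is a finite family of closed curves in general position, together with arcs having prescribed ends if the surface has a boundary. The curves and arcs are its \emph{components}. Each crossing can be \emph{smoothed} in two ways, and a \emph{state} is the result of smoothing every crossing. A \emph{small circle} is a simple closed curve bounding a disc that misses the rest of the diagram. It is standard that a generic homotopy of diagrams consists of isotopies and three kinds of move: creating or removing a kink, creating or removing a bigon, and passing a strand across a crossing.

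A diagram in a closed surface is \emph{coloured} if its faces are black and white, with different colours on the two sides of every strand. A diagram has two colourings if it is null-homologous, and none otherwise; all homology is taken modulo $2$. Smoothings inherit the colouring. A homotopy carries the colouring with it, so that a point changes colour each time a strand passes over it.

A \emph{state sum} is an isotopy-invariant function $F$ from the diagrams, or the coloured diagrams, in a given surface to $\mathbb Z[t]$ with the following two properties. First, $F(D)=F(D_0)+F(D_1)$ whenever $D_0$ and $D_1$ are the two smoothings of a crossing of $D$. Second, adding a small circle multiplies $F$ by $z$.

Expanding the crossings involved in a move, as one does for the Kauffman bracket~\cite{Kauffman}, gives three identities. If $D'$ is obtained from $D$ by creating a kink, then
\begin{equation}\label{eq:R1}
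F(D')=(1+z)F(D).
\end{equation}
If $D'$ is obtained from $D$ by creating a bigon between two strands, then
\begin{equation}\label{eq:R2}
F(D')=F(D)+tF(D^*),
\end{equation}
where $D^*$ joins the four ends of the strands in the other non-crossing way. Finally, suppose that $D$ and $D'$ differ by the third move, made in a disc whose boundary meets the strands at points $1,\dots,6$ in cyclic order. The five non-crossing ways to join these points give diagrams $P$ and $Q$, with pairings $12,34,56$ and $23,45,61$, and diagrams $M_1,M_2,M_3$, where $M_i$ joins $i$ to $i+3$. After interchanging $P$ and $Q$ if necessary,
\[F(D)=F(P)+\sum_iF(M_i)+(3+z)F(Q),\]
and $F(D')$ is the same expression with $P$ and $Q$ interchanged. Therefore
\begin{equation}\label{eq:R3}
\begin{split}
F(D')-F(D)&=t\bigl(F(P)-F(Q)\bigr)\\
&=t\Bigl(F(D)-\sum_iF(M_i)-(t+2)F(Q)\Bigr).
\end{split}
\end{equation}

A \emph{level} is a homotopy-invariant integer function $\mu$ on diagrams that decreases by at most one when a crossing is smoothed. Up to homotopy, $D^*$ and $M_i$ are obtained by smoothing one crossing and $Q$ by smoothing two. So every level satisfies
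\begin{equation}\label{eq:levels}
\mu(D^*)\geq\mu(D)-1,\qquad\mu(M_i)\geq\mu(D)-1,\qquad\mu(Q)\geq\mu(D)-2.
\end{equation}

\begin{lemma}\label{lem:first}
Let $F$ be a state sum, $\mu$ a level and $N$ an integer. Suppose that
\begin{equation}\label{eq:IH}
w(F(D))\geq\min\{\mu(D),N\}\quad\text{for all }D.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D$ and $D'$ are homotopic, then
\[w\bigl(F(D')-F(D)\bigr)\geq\min\{\mu(D)+\alpha-1,\ N+1\}.\]
\item Suppose also that adding a small circle raises $\mu$ by one. If $\mu(D)>N$ and $D$ has a contractible closed curve, then $F(D)\in J_{N+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it is enough to consider one move. In~\eqref{eq:R1} the difference is $zF(D)$, which satisfies the bound because $\alpha\leq2$. In~\eqref{eq:R2} and~\eqref{eq:R3} the difference is $tf$, where $w(f)\geq\min\{\mu(D)-1,N\}$ by~\eqref{eq:levels}. For (ii), use (i) to shrink the curve to a small circle, and apply~\eqref{eq:IH} to the rest of the diagram.
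\end{proof}

Each of our lower bounds will be obtained by proving~\eqref{eq:IH} by induction on $N$. The case $N=0$ is trivial. In the inductive step we must show that $F(D)\in J_{N+1}$ whenever $\mu(D)>N$, and by Lemma~\ref{lem:first} we may replace $D$ by any homotopic diagram.

We now describe the state sum that gives the Tutte polynomial. Let $D$ be a coloured diagram in a closed surface other than the sphere. Its graph $G(D)$ has a vertex for each black face and an edge for each crossing. Every graph embedded in the surface, cellularly or not, is the graph of its \emph{medial diagram}, whose black faces are discs around the vertices, touching at the midpoints of the edges. Up to isolated vertices, the two smoothings of a crossing delete and contract the corresponding edge. Define
\[Z(D)=\sum_{\text{states}}z^{2\kappa(U)-\chi(U)},\]
where $U$ is the black subsurface of the state, $\kappa(U)$ is its number of components and $\chi(U)$ is its Euler characteristic. Joining two black corners lowers $\chi$ by one. Hence
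\[Z(D)=z^{g}Z(G(D)),\qquad\text{where } g=\sum_{\text{black faces }f}\bigl(1-\chi(f)\bigr)\geq0,\]
and $Z$ is a state sum. Put $\nu(D)=\nu(G(D))+g$. Then $Z(D)=\pm2^{\nu(D)}$ at $t=0$, and $G(D)$ has $\LV(\alpha)$ if and only if $Z(D)\in J_{\nu(D)}$.

\begin{lemma}\label{lem:nu}
Let $D_0$ and $D_1$ be the smoothings of a crossing $e$ of a coloured diagram $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Two of $\nu(D)$, $\nu(D_0)$, $\nu(D_1)$ are equal, and the third is greater by one. Moreover $\nu$ is a level, and adding a small circle raises it by one.
\item Let $\Lambda$ be a null-homologous family of curves of $D$. The crossings with exactly one strand in $\Lambda$ form a bicycle of $G(D)$. If $e$ is one of them, then $\nu(D_0)=\nu(D_1)=\nu(D)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by putting $t=0$ in the two defining properties of a state sum and in~\eqref{eq:R1}--\eqref{eq:R3}.

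For (ii), the family $\Lambda$ bounds a union of faces, and the crossings in question form the cut between the black faces in this union and the others. Around the boundary of a black face, these crossings are exactly the corners at which we pass onto or off $\Lambda$, so their number is even. The last assertion follows from Theorem~\ref{thm:RR} and (i).
\end{proof}

\section{$\Delta Y$ equivalence}

The next proposition reduces Theorem~\ref{thm:main} to a statement about projective-planar graphs. Its treatment of minors follows Truemper's proof~\cite{Truemper} that $\Delta Y$ reducibility is preserved by taking minors.

\begin{proposition}\label{prop:DY}
Fix $\alpha$ with $1\leq\alpha\leq2$, and $\eta\geq0$. Let $\mathcal H$ be the class of graphs all of whose minors $H$ satisfy $Z(H)\in J_{\nu(H)-\eta}$. Then $\mathcal H$ is closed under $\Delta Y$ equivalence.
\end{proposition}

\begin{proof}
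The condition on $H$ says that $w(T(H;x,x))\geq b(H)-\eta$, so it depends only on the cycle matroid. Since $w(x)=0$, it is unaffected by loops and bridges. As $\mathcal H$ is minor-closed, two kinds of move remain. Let $G\in\mathcal H$.

Suppose first that $G'$ is obtained from $G$ by replacing an edge with a series or parallel pair. Up to loops and bridges, a minor of $G'$ that lacks an edge of the pair is a minor of $G$. To deal with the other minors, embed $G'$ in some surface so that the pair forms a bigon of the medial diagram. Up to isolated vertices, each such minor is the graph of a diagram $D'$ obtained by smoothing other crossings. In~\eqref{eq:R2}, the graphs of $D$ and $D^*$ are then minors of $G$, again up to isolated vertices. By~\eqref{eq:levels} we get $Z(D')\in J_{\nu(D')-\eta}$. So $G'\in\mathcal H$.

Now suppose that $G'$ is obtained from $G$ by a $\Delta Y$ exchange or its inverse. Deleting or contracting one of the three new edges gives either a minor of $G$ or a series or parallel extension of one, and these belong to $\mathcal H$. For the minors that retain all three edges, choose an embedding in which the triangle bounds a face, so that the exchange is a move of the third kind on the medial diagram. Each such minor is the graph of a diagram $D'$ as in~\eqref{eq:R3}, where $D$, $M_i$ and $Q$ give minors of $G$. Again~\eqref{eq:levels} gives $Z(D')\in J_{\nu(D')-\eta}$.
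\end{proof}

Taking $\alpha=1$ and $\eta=0$ recovers the theorem of Noble and Royle. In particular, $Z(D)\in J_{\nu(D)}$ whenever $G(D)$ is planar. This includes every diagram with at most eight crossings.

\section{Main result}

Lemma~\ref{lem:first} is not quite precise enough for the projective plane, so we compute the next term in the change of a state sum along a homotopy. We include the M\"obius band for use in Section~\ref{sec:counter}.

In either surface, call a component \emph{odd} or \emph{even} according to the parity of its intersection number with a fixed one-sided simple closed curve. A closed curve is odd exactly when it is one-sided, and parities add when components are merged. The \emph{type} of a diagram consists of its number of odd closed curves, together with the ends and the parity of each arc. Write $c(D)$ for the number of closed curves, $\cross(D)$ for the number of crossings, and $\cross_{ij}(D)$ for the number of crossings between distinct components $C_i$ and $C_j$.

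\begin{lemma}\label{lem:second}
Let $3/2\leq\alpha\leq2$, let $N$ be an integer, and let $F$ be a state sum on the projective plane or the M\"obius band. Consider a homotopy of diagrams with $c$ closed curves, during which any arcs are simple, disjoint and fixed. Suppose that there are elements $\ell(X)\in J_0$, depending only on the type of $X$, such that every diagram $X$ appearing in~\eqref{eq:R1}--\eqref{eq:R3} for a move of the homotopy satisfies
\begin{align*}
F(X)&\in J_N&&\text{if }c(X)\geq c,\\
F(X)&\equiv2^{N-j}\ell(X)\pmod{J_{N-j+\alpha-1}}&&\text{if }c(X)=c-j<c.
\end{align*}
For components $C_i$ and $C_j$, not both arcs, let $\ell_{ij}$ be the value of $\ell$ on the type obtained by merging them. Then
\[\Phi(D)=(-1)^{\cross(D)}F(D)-2^{N-2}t\sum_{i<j}\cross_{ij}(D)\,\ell_{ij}\]
is constant modulo $J_{N+2\alpha-2}$ during the homotopy.
\end{lemma}

\begin{proof}
Let $J=J_{N+\alpha-2}$, and note that $J_N\subseteq J$. It suffices to show that each move changes $\Phi$ by an element of $tJ$. At most one of the strands in a move belongs to an arc.

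Since $1+z=t-1$, creating a kink changes $\Phi$ by $\pm tF(D)\in tJ$.

Next consider a bigon. If its strands lie on the same curve, then $c(D^*)\geq c$, and $\Phi$ changes by $\pm tF(D^*)\in tJ$. If they lie on distinct components $C_i$ and $C_j$, then $D^*$ merges these, and $\Phi$ changes by $t(\pm F(D^*)-2^{N-1}\ell_{ij})\in tJ$.

The third move changes no crossing numbers, so by~\eqref{eq:R3} we must show that $F(P)-F(Q)\in J$. In tracing components, we imagine the two ends of each arc to be joined. If the three strands lie on one curve, then $c(P),c(Q)\geq c$ and we are done.

Suppose that they lie on two components. By symmetry, the pairing of the six points outside the disc is $36,12,45$ or $36,15,24$. In the first case $c(P)=c(Q)=c$. In the second, both $P$ and $Q$ merge the two components into one, so they have the same type and $F(P)\equiv F(Q)\pmod J$.

Finally, suppose that they lie on three components $C_1,C_2,C_3$, of which $C_1$ and $C_2$ are closed. Then $M_i$ merges the two components other than $C_i$, and $Q$ merges all three. By~\eqref{eq:R3},
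\[F(P)-F(Q)\equiv-2^{N-1}\bigl(\ell(M_1)+\ell(M_2)+\ell(M_3)+\ell(Q)\bigr)\pmod J.\]
If $C_1$ and $C_2$ have the same parity, then $M_1$ and $M_2$ have the same type, as do $M_3$ and $Q$. Otherwise we may assume that $C_1$ is even. Then $M_1$ and $Q$ have the same type, as do $M_2$ and $M_3$. In either case the right side lies in $J_N$.
\end{proof}

For even $m$, let $L_m$ be a coloured diagram of $m$ lines in general position in the projective plane. Turning a line through a half-turn about one of its points sweeps it once over the plane. So for $m\geq2$ the two colourings of $L_m$ are homotopic. A coloured diagram $D$ has an even number $m$ of one-sided curves, and all its other curves are contractible. It is therefore homotopic to $L_m$ together with small circles. We claim that
\begin{equation}\label{eq:nuP}
\nu(D)=c(D)-1\qquad\text{if }m>0.
\end{equation}
It is enough to check this for $L_m$. The graph of $L_2$ is a single loop, and $\nu(L_2)=1$. For $m\geq4$, each smoothing of a crossing of $L_m$ consists of $m-2$ lines and a contractible curve. By induction both have $\nu=m-2$, so $\nu(L_m)=m-1$ by Lemma~\ref{lem:nu}(i).

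\begin{theorem}\label{thm:proj}
Every projective-planar graph has $\LV(3/2)$.
\end{theorem}

\begin{proof}
Take $\alpha=3/2$, and assume~\eqref{eq:IH} for $F=Z$ and $\mu=\nu$ on the projective plane. Let $\nu(D)>N$. To show that $Z(D)\in J_{N+1}$, we may assume by Lemma~\ref{lem:first} that $D=L_m$. If $m\leq4$, then $D$ has at most six crossings, so we may also assume that $m\geq6$.

Let $D_0$ and $D_1$ be the smoothings of a crossing of $D$. Each has a contractible curve, and $\nu(D_0)=\nu(D_1)=m-2\geq N$. If $m-2>N$, we apply Lemma~\ref{lem:first}(ii) to both. So suppose that $m-2=N$.

Move the contractible curve of $D_0$ to that of $D_1$, and then turn one line through a half-turn if the colours disagree. This is a homotopy from $D_0$ to $D_1$ that returns each line to itself. We check that Lemma~\ref{lem:second} applies. A move involves at most three of the $m-2\geq4$ one-sided curves, so every diagram $X$ in that lemma has a positive number $r$ of one-sided curves, and satisfies~\eqref{eq:nuP}. If $c(X)\geq c(D_0)$, then $\nu(X)\geq N$ and $Z(X)\in J_N$. If $c(X)=c(D_0)-j$ with $j>0$, then $\nu(X)=N-j$, and Lemma~\ref{lem:first}(i) gives
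\[Z(X)\equiv z^{c(X)-r}Z(L_r)\equiv2^{N-j}\cdot2^{1-r}Z(L_r)\pmod{J_{N-j+1/2}}.\]
Here $r\leq N$, so $2^{1-r}Z(L_r)\in J_0$ by~\eqref{eq:IH}. We take this as the value of $\ell$ on the type $r$ for even $r$ with $2\leq r\leq N$, and set $\ell=0$ on other types.

Corresponding components of $D_0$ and $D_1$ have the same crossing numbers. Lemma~\ref{lem:second} therefore gives $Z(D_0)\equiv Z(D_1)\pmod{J_{N+1}}$. As $Z(D_0)\in J_N$, we conclude that
\[Z(D)=Z(D_0)+Z(D_1)\equiv2Z(D_0)\equiv0\pmod{J_{N+1}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a minor of the given projective-planar graph. By Theorem~\ref{thm:proj}, $H$ has $\LV(3/2)$. Since $b(H)\leq s/2$, its coefficients also satisfy
\[v(b_k(H))+k\geq\max\{b(H)-k/2,\ k\}\geq\tfrac23b(H)\geq b(H)-s/6.\]
Now apply Proposition~\ref{prop:DY} with $(\alpha,\eta)=(3/2,0)$ and with $(\alpha,\eta)=(1,s/6)$.
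\end{proof}

The LV property itself survives when there are few one-sided curves.

\begin{proposition}\label{prop:few}
Let $G$ be embedded in the projective plane so that its medial diagram has $m$ one-sided curves. Then $v(b_k)\geq d-k-\max\{0,m/2-2\}$ for all $k$. In particular, $G$ has the LV property if $m\leq4$.
\end{proposition}

\begin{proof}
Take $\alpha=1$ and $\mu=\nu-\max\{0,m/2-2\}$. A smoothing can increase the subtracted term only by one, and only if $m\geq4$ and a contractible curve splits into two one-sided curves. In that case $\nu$ increases too, by~\eqref{eq:nuP}. So $\mu$ is a level. As before, the inductive step for~\eqref{eq:IH} reduces to $L_m$ with $m\geq6$. Both smoothings of a crossing have a contractible curve, and both have level $m/2+1=\mu(L_m)$. So Lemma~\ref{lem:first}(ii) applies to them.
\end{proof}

Doubling every edge makes $m=0$. Hence every projective-planar graph is a minor of one with $m\leq4$, and these graphs are not all $\Delta Y$ reducible.

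\section{The Klein bottle}

We regard the Klein bottle as the quotient of the plane by the group generated by $\ga(\xi,\zeta)=(\xi,\zeta+1)$ and $\gb(\xi,\zeta)=(\xi+1,-\zeta)$, in which $\gb\ga\gb^{-1}=\ga^{-1}$. Up to conjugacy and inversion, each element is uniquely of the form $\ga^i\gb^j$ with $i,j\geq0$, where $i\leq1$ if $j$ is odd. These are the homotopy classes of unoriented closed curves, and we order them lexicographically by $(j,i)$.

The classes $\gb$ and $\ga\gb$ are the cores of two complementary M\"obius bands. They form a basis for homology, and are interchanged by a homeomorphism fixing $\ga$. If loops $\gamma$ and $\delta$ cross at their common base point, then the two smoothings of that crossing are $\gamma\delta$ and $\gamma\delta^{-1}$. We use this to shorten curves, in the manner of the trace identity for $\mathrm{SL}_2$.

\begin{theorem}\label{thm:klein}
Every graph embeddable in the Klein bottle has $\LV(2)$.
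\end{theorem}

\begin{proof}
Take $\alpha=2$, and assume~\eqref{eq:IH} for $F=Z$ and $\mu=\nu$ on the Klein bottle. By Lemma~\ref{lem:first}, homotopic coloured diagrams with $\nu\geq N$ have the same value of $Z$ modulo $J_{N+1}$, and this value lies in $J_N$. So the sum of their two values lies in $J_{N+1}$.

Call a multiset $\Gamma$ of classes \emph{good} if $Z(D)\in J_{N+1}$ for every coloured diagram $D$ with these classes and with $\nu(D)>N$. We must show that every multiset is good. Those containing the trivial class are good by Lemma~\ref{lem:first}(ii). We establish three further rules.

\smallskip
\textbf{Rule 1.} \emph{Suppose that the homology class of $\gamma$ or of $\delta$ lies in the span of $\Gamma$. If $\Gamma\cup\{\gamma,\delta\}$ and $\Gamma\cup\{\gamma\delta^{-1}\}$ are good, then so is $\Gamma\cup\{\gamma\delta\}$.}

Up to homotopy, a coloured diagram for $\Gamma\cup\{\gamma\delta\}$ is a smoothing $D_0$ of a diagram $D$ for $\Gamma\cup\{\gamma,\delta\}$, whose other smoothing $D_1$ represents $\Gamma\cup\{\gamma\delta^{-1}\}$. Lemma~\ref{lem:nu}(ii) gives $\nu(D)>\nu(D_1)=\nu(D_0)$. The rule follows from $Z(D_0)=Z(D)-Z(D_1)$.

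\smallskip
\textbf{Rule 2.} \emph{If $\Gamma\cup\{\gamma,\gamma,\delta,\delta\}$ and $\Gamma\cup\{\gamma\delta^{-1},\gamma\delta^{-1}\}$ are good, then so is $\Gamma\cup\{\gamma\delta,\gamma\delta\}$.}

Let $D$ consist of curves for $\Gamma$ and two nearby copies of $\gamma\cup\delta$. Smooth the two base crossings to get $D_{00},D_{01},D_{10},D_{11}$, where $0$ denotes the smoothing $\gamma\delta$. Colour $D$ so that $D_{00}$ is homotopic to the diagram under consideration, for which $\nu>N$. The two copies of $\gamma$ form a null-homologous family, so smoothing just one base crossing always gives $\nu(D)-1$. In Lemma~\ref{lem:nu}(i), any two of the three numbers determine the third. It follows that
\[\nu(D_{11})=\nu(D_{00})\leq\nu(D)\quad\text{and}\quad\nu(D_{01})\geq\nu(D_{00})-1.\]
Now $D_{01}$ and $D_{10}$ are homotopic within a thin neighbourhood of $\gamma\cup\delta$, and hence as coloured diagrams. So $Z(D_{01})+Z(D_{10})$, $Z(D_{11})$ and $Z(D)$ all lie in $J_{N+1}$, and therefore so does $Z(D_{00})$.

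\smallskip
\textbf{Rule 3.} \emph{A multiset is good if it contains one of $\gb$, $\ga\gb$, $\gb^2$, and also contains either $\ga^2$ or two copies of $\ga$.}

By symmetry, we may consider a crossing of $\ga^i$ with $\gb^j$, where $i,j\in\{1,2\}$. Its smoothings $\ga^i\gb^j$ and $\ga^i\gb^{-j}$ are homotopic as unoriented curves, and it is enough to show that the homotopy can be chosen to match the colourings. If $i=1$, then we can reverse all colours by translating the spare copy of $\ga$ once around the bottle.

If $i=2$, remove a point $o$ from the bottle. The fundamental group becomes free on $\ga$ and $\gb$, and the loop around $o$ is $\ga\gb\ga\gb^{-1}$. Draw the two curves as the words $\ga^2$ and $\gb^j$. Passing once over $o$ replaces a letter $\ga$ by $\gb\ga^{-1}\gb^{-1}$. Two passes turn $\ga^2\gb^j$ into $\gb\ga^{-2}\gb^{j-1}$, which is conjugate in the free group to the inverse of $\ga^2\gb^{-j}$. The colour of $o$ is unchanged, as required.

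\smallskip
Suppose that some multiset is not good, and take a least one, $\Gamma$, in the multiset order induced by our order on classes. Then $\Gamma$ is null-homologous. Rule~1, with $\gamma=\gb^2$ or $\gamma=\ga^2$, shows that all its classes are among
\[\ga,\quad\ga^2,\quad\gb,\quad\ga\gb,\quad\gb^2,\quad\ga\gb^2,\quad\ga^2\gb^2.\]
Rule~2, applied to $\ga^2=\ga\cdot\ga$ and $\ga^i\gb^2=\ga^i\gb\cdot\gb$, shows that none of $\ga^2$, $\gb^2$, $\ga\gb^2$, $\ga^2\gb^2$ is repeated.

\smallskip
\textbf{Case 1:} $\Gamma$ contains $\gb$ or $\ga\gb$.
Since $\ga^i\gb^2=\ga^i\gb\cdot\gb=\ga^{i+1}\gb\cdot\ga\gb$, Rule~1 excludes every class $\ga^i\gb^2$. By Rule~3, $\Gamma$ consists of $m$ copies of $\gb$, $m'$ copies of $\ga\gb$ and at most one copy of $\ga$.

If $\ga$ is absent, then $m$ and $m'$ are even. The diagram is homotopic to a connected sum of $L_m$ and $L_{m'}$, formed in two faces of the same colour. From its definition, $Z$ is multiplicative under such a sum, and hence $\nu$ is additive. So $\Gamma$ is good by Theorem~\ref{thm:proj}.

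If $\ga$ is present, then $m$ and $m'$ are odd. When $m=m'=1$, there is a diagram with two crossings, so we may assume by symmetry that $m\geq3$. Both smoothings of a crossing of $\ga$ with $\gb$ are homotopic to connected sums of $L_{m-1}$ and $L_{m'+1}$, with some colourings. For even $r\geq2$, Theorem~\ref{thm:proj} and Lemma~\ref{lem:first}(i) show that the values of $Z$ on the two colourings of $L_r$ lie in $J_{r-1}$ and agree modulo $J_r$. So the two smoothings have $\nu=m+m'-2$, and their values of $Z$ sum to an element of $J_{m+m'-1}$. The original diagram has $\nu=m+m'-1$, so $\Gamma$ is good.

\smallskip
\textbf{Case 2:} $\Gamma$ contains neither $\gb$ nor $\ga\gb$.
We show that $\Gamma$ has a diagram whose graph is planar in either colouring. Draw the curves as generic straight lines, perturbing $\ga^2$ to have one self-crossing. For $i\leq2$, the curve $\ga^i\gb^2$ has $i$ self-crossings, meets $\ga^r$ in $2r$ points, and meets a different curve $\gb^2$ in $2i$ points.

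If $\ga$ is absent, then so is $\ga\gb^2$, because $\Gamma$ is null-homologous. By Rule~3, $\Gamma$ is contained in $\{\ga^2,\ga^2\gb^2\}$ or $\{\gb^2,\ga^2\gb^2\}$, and there are at most seven crossings.

If $\ga$ is present, then Rule~1 with $\gamma=\ga$ excludes $\ga^2$ and $\ga^2\gb^2$. If $\gb^2$ is also present, then Rule~3 gives $\Gamma\subseteq\{\ga,\gb^2,\ga\gb^2\}$, and again there are at most seven crossings. If only copies of $\ga$ occur, there are no crossings.

This leaves one curve $\ga\gb^2$ and some disjoint copies of $\ga$. Each copy of $\ga$ carries two crossings, which divide it into two segments. One segment has a black face on its left and the other has one on its right, and both crossings join these two faces. Delete one edge from each of these parallel pairs, and delete the edge at the self-crossing. A circuit in what remains crosses all the copies of $\ga$ with the same parity, so it uses every remaining edge. Thus, apart from parallel edges, the cycle space of the graph has dimension at most two, and the graph is planar.

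\smallskip
In each case $\Gamma$ is good, a contradiction.
\end{proof}

\section{A non-extension to the Klein bottle}\label{sec:counter}

Conjecture~\ref{conj} asks for only slightly more than $\LV(2)$, because $k-v(k!)$ is the sum of the binary digits of $k$. We now show that it nevertheless fails on the Klein bottle. In this section $\alpha=2$, unless stated otherwise.

Consider uncoloured diagrams in the M\"obius band that have four arcs, with eight fixed ends. A simple even arc cuts off a disc, while four disjoint simple odd arcs join opposite ends and cut the band into four discs. Define a state sum $F$ by giving a diagram $D$ without crossings the value $z^{c(D)}$ if all four arcs are odd, and $0$ otherwise. Then $F(D)=0$ if $D$ has an odd number of odd components, or has an even arc with no crossings.

Adding a closed curve close to the boundary, so that it crosses each of the eight ends once, multiplies $F$ by $2$. Indeed, two ways of smoothing these eight crossings shift all the ends by one place, and every other way joins two consecutive ends by an even arc. We call such a curve a \emph{ring}.

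\begin{lemma}\label{lem:mobius}
There are elements $\ell(D)\in J_0$, depending only on the type of $D$, such that $F(D)\equiv2^{c(D)}\ell(D)\pmod{J_{c(D)+1}}$ for all $D$.
\end{lemma}

\begin{proof}
We first prove that $F(D)\in J_{c(D)}$. Assume~\eqref{eq:IH} for the level $\mu=c$, and let $c(D)>N$. A closed curve that winds $j\geq2$ times around the band is, up to homotopy, one smoothing of a crossing between curves that wind once and $j-1$ times. The other smoothing winds $j-2$ times. Repeating this replacement never decreases $c$. By Lemma~\ref{lem:first}, we may therefore assume that every closed curve winds exactly once.

If $c(D)\geq2$, smooth a crossing between two closed curves. The merged curve is homotopic to a small circle in one smoothing and to a ring in the other. Writing $D^-$ for the rest of the diagram, we obtain
\[F(D)\equiv(z+2)F(D^-)=tF(D^-)\equiv0\pmod{J_{N+1}},\]
because $c(D^-)\geq N-1$.

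If $c(D)=1$, then $N=0$. Smooth, in all possible ways, the crossings at which both strands lie on arcs. Terms with $c\geq2$ have been dealt with. In any other term the arcs are simple and disjoint. If they are all odd, there are five odd components and $F=0$. Otherwise we move the closed curve off the disc cut off by an even arc, and find that $F\equiv0\pmod{J_1}$. This completes the induction.

By Lemma~\ref{lem:first}(i), the class of $2^{-c(D)}F(D)$ in $J_0/J_1$ is a homotopy invariant. It is unchanged by adding a small circle. It is also unchanged if one component is wound twice more around the band. This is because the two diagrams are then, up to homotopy, the smoothings of a diagram with one more closed curve, so their values of $F$ sum to an element of $J_{c(D)+1}$. Any two diagrams of the same type are related by these operations.
\end{proof}

For even $m$, take four lines through a point of the projective plane, and $m$ further lines in general position. Removing a small disc around the point leaves a diagram $X_m$ in the M\"obius band.

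\begin{lemma}\label{lem:Xm}
$F(X_m)\equiv t^{m/2}\pmod{J_{m+1}}$.
\end{lemma}

\begin{proof}
We have $F(X_0)=1$. For $m\geq2$, smooth the crossing between two of the closed lines. The rest of the diagram is $X_{m-2}$, and the merged curve is simple and crosses each other component twice. Move this curve to a small circle for one smoothing, and to a ring for the other. By Lemma~\ref{lem:mobius}, we may apply Lemma~\ref{lem:second} with $N=m-1$.

The moving curve loses two crossings with each of $m+2$ components in the first case, and with each of $m-2$ components in the second. It is even, so the corresponding values $\ell_{ij}$ are all equal. As $m$ is even, the second term of $\Phi$ changes by an element of $2^NtJ_0\subseteq J_{m+1}$. The sign in $\Phi$ is the same at both ends of the homotopy. Therefore
\[F(X_m)\equiv(z+2)F(X_{m-2})\pmod{J_{m+1}},\]
and the result follows by induction.
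\end{proof}

For $m\geq2$, colour the faces of $X_m$, all of which are discs, and let $H_m=(V,E)$ be the graph of black faces and crossings. The four black faces that meet the boundary are the \emph{terminals} $1,2,3,4$, in cyclic order. For a partition $\pi$ of the terminals, form $H_m^\pi$ by identifying the terminals in each block. If $\pi\neq13|24$, the identifications can be made in a disc, so $H_m^\pi$ is projective-planar. In every case they can be made in a second M\"obius band, so $H_m^\pi$ embeds in the Klein bottle.

\begin{theorem}\label{thm:counter}
The graph $H_{62}^{13|24}$, which has $2139$ edges, does not satisfy Conjecture~\ref{conj}. For each $\alpha<2$, some graph $H_m^\pi$ does not have $\LV(\alpha)$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{lem:nu}(ii), each even set of the $m$ closed lines gives a bicycle of $H_m$, with all four terminals on the same side of the cut. These bicycles are distinguished by their crossings with an arc, and they remain bicycles in $H_m^\pi$. Hence $b(H_m^\pi)\geq m-1$ and $\nu(H_m^\pi)\geq m$.

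For $A\subseteq E$, let $\kappa_0(A)$ count the components of $(V,A)$ that contain no terminal. For a partition $\sigma$, let $C_\sigma$ be the sum of $z^{2\kappa_0(A)+|A|-|V|+2}$ over the sets $A$ whose components induce $\sigma$ on the terminals.

We claim that $F(X_m)=C_{13|24}$. If a state has an even arc, then an innermost one either isolates a terminal or joins two consecutive terminals, so $\sigma\neq13|24$. If all its arcs are odd, then $\sigma=13|24$. In that case, if the state has $c$ closed curves, its black subsurface $U$ is planar with $c+2$ boundary circles. So
\[c+2=2\kappa(U)-\chi(U)=2\kappa_0(A)+4+|A|-|V|,\]
which proves the claim.

Put $q=z^2$, let $(q)_j=q(q-1)\cdots(q-j+1)$, and order partitions by refinement. Counting components gives
\[z^{|\pi|-1}Z(H_m^\pi)=z\sum_\sigma q^{|\pi\vee\sigma|}C_\sigma=z\sum_{\rho\geq\pi}(q)_{|\rho|}\sum_{\sigma\leq\rho}C_\sigma.\]
Two applications of M\"obius inversion show that $Y=z\,(q)_4\,F(X_m)$ is a $\mathbb Z[t]$-linear combination of the fifteen polynomials $Z(H_m^\pi)$. Now
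\[z\,(q)_4=z^3(z^2-1)(z^2-2)(z^2-3)\equiv16\pmod{J_5}.\]
With $m=2k$, Lemma~\ref{lem:Xm} gives $Y\equiv16t^k\pmod{J_{2k+5}}$. So the coefficient of $t^k$ in $Y$ has valuation exactly $4$.

If all the graphs $H_{2k}^\pi$ have $\LV(\alpha)$, where $1\leq\alpha<2$, then $4+\alpha k\geq2k$. This is false for large $k$, which proves the second assertion.

For the first, let $I_n$ be the set of $f\in\mathbb Z[t]$ whose $j$th derivative at $t=0$ has valuation at least $n-j$ for all $j$. Then $I_0=\mathbb Z[t]$, $z\in I_1$, and $I_rI_s\subseteq I_{r+s}$ by the product rule. If all the graphs $H_{62}^\pi$ satisfied Conjecture~\ref{conj}, we would have $Y\in I_{62}$. But the $31$st derivative of $Y$ at $t=0$ has valuation $4+v(31!)=30$. So one of the fifteen graphs is a counterexample, and by Theorem~\ref{thm:proj} it is $H_{62}^{13|24}$.
\end{proof}

\section{Toroidal graphs, apex graphs and knot graphs}

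Our last examples come from a transfer matrix with an eigenvalue that is a $2$-adic unit. The eigenvalue arises from cyclic permutations of clusters around a cylinder, a phenomenon familiar from the Potts model on the torus~\cite{RJ}. We use the Fortuin--Kasteleyn identity~\cite{FK}: for a positive integer $z$ and $q=z^2$,
\[Z(G)=z^{-|V|}\sum_{\sigma\colon V\to\{1,\dots,q\}}\ \prod_{uu'\in E}\bigl(1+z[\sigma_u=\sigma_{u'}]\bigr).\]

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $W_n$ have layers $0,\dots,2n$, each a copy of $\mathbb Z_6$, with vertex $i$ of each even layer joined to vertices $i$ and $i+1$ of the neighbouring odd layers. This graph embeds in a cylinder with its end layers on the boundary. We modify it in three ways.
\begin{itemize}
\item Identifying the two end layers gives a toroidal graph $G_n$.
\item In each end layer identify $1$ with $5$ and $2$ with $4$. Then identify the vertices $0$ and $3$ of both end layers to a single vertex. This gives an apex graph $A_n$.
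\item For $I\subseteq\mathbb Z_6$, join the two end copies of each $i\in I$ by a pair of parallel edges. This gives a knot graph $W_n^I$.
\end{itemize}
In each of these graphs the edges meeting any one odd layer form a bicycle, so the bicycle dimension is at least $n$. Given $\alpha$, choose an integer $r\geq\max\{3,\alpha\}$ and evaluate at $t=2^r$, so that $z=2^r-2$. If any of our graphs has $\LV(\alpha)$, then its value of $Z$ is divisible by $2^n$.

Index the matrix $S$ by the functions $\mathbb Z_6\to\{1,\dots,q\}$, with entries
\[S(\sigma,\tau)=z^{-6}\prod_{i\in\mathbb Z_6}\bigl(1+z[\tau_i=\sigma_i]\bigr)\bigl(1+z[\tau_i=\sigma_{i+1}]\bigr),\]
and put $B=S^{\mathsf T}S$. Let $u$ be the indicator vector of the conditions $\tau_0=\tau_3=1$, $\tau_1=\tau_5$ and $\tau_2=\tau_4$. Then
\[Z(G_n)=\tr B^n\qquad\text{and}\qquad Z(A_n)=z^3\langle u,B^nu\rangle.\]

Let $\mathcal W$ be the space of functions $f(\tau_0,\dots,\tau_5)$ that sum to zero in each variable and vanish whenever two cyclically consecutive variables are equal. It is invariant under the shift $(\rho f)(\sigma)=f(\sigma_1,\dots,\sigma_5,\sigma_0)$. For $f\in\mathcal W$, expand $Sf$ over the subsets of the twelve edges between two layers. A subset contributes nothing if it misses some $\tau_i$ or contains both edges at some $\sigma_i$. Only the two perfect matchings remain, so $S=1+\rho$ on $\mathcal W$. Similarly $S^{\mathsf T}=1+\rho^{-1}$ on $\mathcal W$.

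For $j=0,1,2$, let $\phi_j$ take the value $1$ at $2j+1$, the value $-1$ at $2j+2$, and $0$ elsewhere. Put
\[f=\phi_0\otimes\phi_1\otimes\phi_2\otimes\phi_0\otimes\phi_2\otimes\phi_1\in\mathcal W,\qquad h=(1+\rho^3)(1-\rho)f.\]
Then $(1+\rho+\rho^2)h=0$, so $Bh=(2+\rho+\rho^{-1})h=h$. Moreover $\langle u,f\rangle=\langle u,\rho^3f\rangle=4$ and $\langle u,\rho f\rangle=\langle u,\rho^4f\rangle=0$, so $\langle u,h\rangle=8$.

As $B$ is rational and symmetric, the orthogonal projection onto its eigenspace for the eigenvalue $1$ has the form $\Pi=\sum_jp_jB^j$ with $p_j\in\mathbb Q$. Since $B^n\Pi=\Pi$, for every $n\geq1$ we have
\[\sum_jp_jZ(G_{n+j})=\tr\Pi>0,\qquad\sum_jp_jZ(A_{n+j})=z^3\langle u,\Pi u\rangle>0.\]
The right sides do not depend on $n$, so neither $v(Z(G_n))$ nor $v(Z(A_n))$ tends to infinity. This proves the theorem for toroidal graphs and apex graphs.

Finally, joining two distinct vertices by a pair of parallel edges adds $tZ(H)$ to $Z$, where $H$ is obtained by identifying those vertices instead. By inclusion--exclusion,
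\[t^6Z(G_n)=\sum_{I\subseteq\mathbb Z_6}(-1)^{|I|}Z(W_n^I).\]
So the knot graphs $W_n^I$ cannot all have $\LV(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The upper bounds $1$, $3/2$ and $2$ come from~\cite{NR} and Theorems~\ref{thm:proj} and~\ref{thm:klein}. The first is best possible because $T(C_4;x,x)=-2+3t-2t^2+t^3$, the second because $v(b_2)=1$ in~\eqref{eq:K6}, and the third by Theorem~\ref{thm:counter}. Every other closed surface has a handle, so it admits all toroidal graphs and Theorem~\ref{thm:infinite} applies. Conjecture~\ref{conj} therefore holds on the first two surfaces and fails on every surface with a handle. It fails on the Klein bottle by Theorem~\ref{thm:counter}.
\end{proof}

The second of Las Vergnas' three conjectures asserts that $T(4y-1,4y-1)/T(-1,-1)$ is an odd integer for every integer $y$. Jaeger~\cite{Jaeger} proved the case $y=1$ for all binary matroids, and Brijder and Hoogeboom~\cite{BH} disproved the full statement using the matroid of the extended binary Golay code. Our results decide this conjecture on every surface as well.

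\begin{corollary}
Las Vergnas' second conjecture holds for all graphs embeddable in a closed connected surface if and only if the surface is the sphere, the projective plane or the Klein bottle.
\end{corollary}

\begin{proof}
Property $\LV(2)$ says that the quotient is a polynomial in $y$ with integer coefficients. As observed in~\cite{BH}, it is then odd for every $y$, because it is odd at $y=0$ and $y=1$. For the other surfaces, the proof of Theorem~\ref{thm:infinite} with $r=3$ shows that the quotient for $G_n$ at $y=2$ is not always an integer.
\end{proof}

\begin{remark}
We have not determined the largest minor-closed class of graphs with the LV property, or the largest one satisfying Conjecture~\ref{conj}. The latter contains every graph that is $\Delta Y$ equivalent to a projective-planar graph. It omits some apex graph, some toroidal graph and some graph on the Klein bottle.
\end{remark}

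\end{document}
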